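\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The critical dimension for equilibration]{The Critical Dimension for Equilibration of Gradient Flows with Power Repulsion and Attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wasserstein gradient flow in $\R^d$ of particles that repel each other through the kernel $|z|^{q_r}$ and are attracted to a profile $\omega$ through the kernel $|z|^{q_a}$, where $1\le q_r\le q_a<2$. We ask whether the flow finds the unique minimizer of its energy, and show that the answer changes at $d+q_r=4$. If $d+q_r>4$ and attraction dominates, then every radial profile has arbitrarily small perturbations for which \emph{no} solution with positive initial density converges to the minimizer. For the energy distance ($q_r=q_a=1$, equal masses) we construct, in every dimension $d\ge4$, a smooth heavy-tailed target together with a stable steady state that differs from it. In contrast, for $q_r=1$ and $d\le3$ all radial solutions equilibrate, and for $d+q_r\le4$ radial profiles admit no spurious local minimizers.
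\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and results}
This paper concerns probability densities $\mu=\mu(t)$ on $\R^d$, $d\ge2$, that evolve according to
\begin{equation}\label{eq:pde}
\partial_t\mu=\nabla\cdot(\mu\nabla\phi_\mu),\qquad \phi_\mu=\psi_a*\omega-\psi_r*\mu,\qquad \mu(0)=\mu_0 .
\end{equation}
The attraction and repulsion kernels are
\[
\psi_a(x)=|x|^{q_a},\qquad \psi_r(x)=|x|^{q_r},\qquad 1\le q_r\le q_a<2,
\]
and the \emph{profile} $\omega$ is a bounded non-negative density of mass $m>0$. Equation \eqref{eq:pde} is the Wasserstein gradient flow of
\[
\E[\mu]=\int \psi_a*\omega\dd\mu-\frac12\iint\psi_r(x-y)\dd\mu(x)\dd\mu(y).
\]
We treat two regimes.
\begin{itemize}
\item[(C)] The \emph{confining case}: $\omega$ has compact support, and $q_a>q_r$ or $m>1$. Initial data have a finite moment of order $q_a$. Here $\E$ has a unique minimizer $\mu^\star$.
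\item[(E)] The \emph{energy distance case}: $q_a=q_r=1$ and $m=1$. The velocity is then bounded, so no moment condition on $\omega$ or $\mu_0$ is needed. We put $\mu^\star=\omega$.
\end{itemize}

Di Francesco, Fornasier, H\"utter and Matthes \cite{DFHM} studied \eqref{eq:pde} on the line. For $q_r=1$ they proved that solutions converge to an equilibrium that does not depend on $\mu_0$. For $1<q_r<q_a<2$ they obtained convergence along a sequence of times, and left the identification of the limit open. In higher dimensions the basic question is whether $\mu(t)\to\mu^\star$. The energy is strictly convex along linear interpolations, but not along Wasserstein geodesics, and it has singular steady states besides $\mu^\star$.

The answer is governed by the order of the Riesz kernel $\Delta\psi_r$, which is $d+q_r-2$. Potentials of order at most two obey a maximum principle, and potentials of higher order do not. We prove the following.
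\begin{itemize}
\item In case (C) with $d+q_r>4$, there are profiles for which \emph{no} solution with a positive initial density converges to $\mu^\star$, see Theorem \ref{thm:fail}. They contain an open set whose closure includes every radial profile. This covers the whole range $1<q_r<q_a<2$ in $\R^3$, and the kernel $\psi_r=|\cdot|$ in $\R^4$.
\item In case (E) with $d\ge4$, there are a smooth positive target and an open set of initial densities for which $\mu(t)$ does not approach $\omega$ along any sequence of times, see Theorem \ref{thm:heavy}. This target has a heavy tail: its first moment is infinite.
\item In case (C) with $d+q_r\le4$ and radial $\omega$, the only local minimizer of $\E$, radial or not, is $\mu^\star$, see Theorem \ref{thm:local}.
\item For $q_r=1$, $d\le3$ and radial data, $\mu(t)\to\mu^\star$ in case (C), and in case (E) if the first moments are finite. Without any moment condition, $\mu(t)\to\omega$ in case (E) along a set of times of density one. See Theorem \ref{thm:radial}.
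\end{itemize}
So the threshold is sharp for radial data and $q_r=1$: the flow always equilibrates if and only if $d\le3$. For general $q_r$, it is sharp for the existence of spurious local minimizers with a radial profile. These equivalences are collected in Corollary \ref{cor:sharp}. We do not decide case (E) for data with finite first moments, except for radial data in $d\le3$.

\subsection{Motivation: dithering and discrepancy flows}
Equation \eqref{eq:pde} was derived in \cite{FHS12} as the mean-field limit of a method that represents an image $\omega$ by finitely many dots. In case (E), $\E$ is, up to a constant, the squared maximum mean discrepancy for the negative distance kernel, and its gradient flow is used for generative modeling \cite{HWAH}. The confining case was proposed in \cite{FHSun} as a model for a population competing for a resource. In all these uses one runs the flow in order to reach $\mu^\star$.

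\subsection{Results from the literature}
On the line, case (E) is geodesically convex and well understood \cite{DFHM,DSBHS}. For $d\ge2$, Fornasier, Huang and Sun \cite{FHSun} prove well-posedness, confinement of the support, and convergence to stationary states along sequences of times. They do not identify these states with $\mu^\star$. For equal exponents and masses, Rosenzweig, Slep\v{c}ev and Wang \cite{RSW} show that limit points are critical. They obtain convergence to $\omega$ under uniform-in-time $L^p$ and moment bounds, whose validity they leave open. Global convergence is known for the Coulomb kernel \cite{BV,CCCF}, for uniform targets \cite{LR}, and for a flow modified by jumps \cite{DLRR}. For smoother Riesz kernels on the torus, \cite{CCCF} proves local convergence. We are not aware of a published example in which \eqref{eq:pde} fails to equilibrate for an open set of densities, nor of an unconditional convergence theorem for general radial data in $\R^3$.

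The number $d+q_r=4$ is familiar from the static theory. It is the threshold at which minimizers in power-law fields condense onto spheres, see \cite{CSW,CMSVW,DLM,FM}. Lemma \ref{lem:hollow} below is a result of this type.

Several of our arguments build on known ideas. The Euler--Lagrange conditions for local minimizers are from \cite{BCLR2}, and the rotation argument in Theorem \ref{thm:local} is due to Carrillo and Shu \cite{CS}. Excluding a shell as a limit by following the density along characteristics goes back to the fattening instability in \cite{BCLR1}; the entropy method of \cite{LR} is related. Our refinement \eqref{eq:c2} is modeled on cross-ratio estimates in one-dimensional dynamics \cite{dMvS}. Chizat and Bach \cite{CB} use full support of the initial measure to prove that limits are optimal; Proposition \ref{prp:pocket} uses it to the opposite effect. The functional in the proof of Theorem \ref{thm:heavy} is a modulated energy in the sense of \cite{Ser}.

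\subsection{Structure of the paper}
Section \ref{sec:radial} collects formulas for radial measures. Section \ref{sec:exist} deals with existence of solutions and of minimizers. The main results are stated and proved in Section \ref{sec:asym}. Two standard computations are postponed to the appendices.

\subsection*{Notations}
We identify densities with measures. Balls $B_r$ are closed and centered at the origin, $\sigma_\rho$ is the uniform probability measure on $\partial B_\rho$, and $W_p$ is the Wasserstein distance. Narrow convergence means convergence against bounded continuous functions. Radial functions are also regarded as functions of $r=|x|$. We put $V=\psi_a*\omega$. In case (E), $V$ and $\phi_\mu$ are defined by replacing $|x-y|$ with $|x-y|-|y|$ if a moment is infinite. The function $V$ is convex and $C^2$, with bounded Hessian. Finally, $\alpha_\pm=\max(\pm\alpha,0)$, and $\alpha_+^\gamma=0$ whenever $\alpha\le0$.

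\section{Radial measures}\label{sec:radial}

\subsection{Spherical means of the kernels}
For $q\in[1,2)$ let
\[
g(r,\rho)=\int|re_1-y|^{q}\dd\sigma_\rho(y),\qquad U(r,\rho)=\int|re_1-y|^{q-2}\dd\sigma_\rho(y),\qquad \gamma=\frac{d+q-4}2 .
\]
Subscripts $1$ and $2$ on $g$ denote partial derivatives. Unless stated otherwise, $q=q_r$. The function $g$ is symmetric and homogeneous of degree $q$, and $g_1$ is continuous for $r>0$. The formulas in the next lemma are classical factorizations of radial Riesz potentials, compare \cite{Rub}. The proof is in Appendix \ref{app:means}.

\begin{lemma}[Spherical means]\label{lem:means}
There are constants $C_1,C_2>0$ such that, for $r,\rho>0$ with $r\ne\rho$,
\begin{align}
g_1(r,\rho)&=C_1\,r\int_0^\infty\tau^{-q/2}(1-\tau r^2)_+^\gamma(1-\tau\rho^2)_+^{\gamma+1}\dd\tau,\label{eq:g1}\\
U(r,\rho)&=C_2\,(r\rho)^{2-d}\int_0^\infty\tau^{-q/2}(r^2-\tau)_+^\gamma(\rho^2-\tau)_+^\gamma\dd\tau.\label{eq:U}
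\end{align}
In particular, $g_1$ is positive and strictly decreasing in $\rho$. If $d+q>4$, then moreover:
\begin{itemize}
\item[(a)] $g\in C^3((0,\infty)^2)$ and $g_{12}(1,1)<0$;
\item[(b)] $k(\xi):=g_1(\xi,1)/\xi$ is strictly decreasing, and $\log k$ is concave as a function of $\log\xi$.
\end{itemize}
\end{lemma}

For any probability measure $\mu$, the divergence of the velocity field is
\begin{equation}\label{eq:u}
u_\mu:=-\Delta\phi_\mu=\Delta\psi_r*\mu-\Delta\psi_r*\tilde\omega,\qquad \Delta\psi_r(x)=q_r(d+q_r-2)|x|^{q_r-2}.
\end{equation}
Here $\tilde\omega=\omega$ if $q_a=q_r$. If $q_a>q_r$, then $\tilde\omega=c\,|\cdot|^{q_a-q_r-d}*\omega$ with some $c>0$, by the Riesz composition formula. The last term in \eqref{eq:u} equals $\Delta V$. Thus $u_\mu(x)\in(-\infty,\infty]$ is bounded below by $-\|\Delta V\|_\infty$ and jointly lower semicontinuous in $(\mu,x)$. Since a strictly superharmonic function has no local minimum,
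\begin{equation}\label{eq:min}
u_\mu(x)\le0\quad\text{at every local minimum $x$ of $\phi_\mu$.}
\end{equation}

\subsection{The radial pseudo-inverse}
Let $\omega$ and $\mu$ be radial. The radial velocity $v_\mu=-\phi_\mu'$ satisfies
\begin{equation}\label{eq:flux}
r^{d-1}v_\mu(r)=\int_0^ru_\mu(\rho)\rho^{d-1}\dd\rho .
\end{equation}
As in \cite{DFHM}, we label particles by mass, and put $R_\mu(z)=\inf\{r:\mu(B_r)>z\}$ for $z\in(0,1)$. Along a radial solution in the sense of Definition \ref{dfn:sol} below, $R_t=R_{\mu(t)}$ obeys
\begin{equation}\label{eq:lag}
\partial_tR_t(z)=v_{\mu(t)}(R_t(z))=\int_0^1g_1(R_t(z),R_t(\zeta))\dd\zeta-V'(R_t(z)).
\end{equation}

For $z<z'$, let $\bar u_\mu(z,z')$ be the mean of $u_\mu$ over the shell $R_\mu(z)\le|x|\le R_\mu(z')$. If the two radii coincide, let it be $u_\mu(R_\mu(z))$. Put $w_t=R_t^d/d$. Since $\mu_0$ is bounded, $w_0$ is strictly increasing and $0<w_0'<\infty$ almost everywhere. By \eqref{eq:flux}, the velocity in the variable $w$ has derivative $u_{\mu(t)}$. Therefore, for almost all $\zeta$ and all $z<z'$,
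\begin{equation}\label{eq:jac}
\frac{w_t'(\zeta)}{w_0'(\zeta)}=\exp\int_0^tu_{\mu(\tau)}(R_\tau(\zeta))\dd\tau,\qquad
\frac{w_t(z')-w_t(z)}{w_0(z')-w_0(z)}=\exp\int_0^t\bar u_{\mu(\tau)}(z,z')\dd\tau .
\end{equation}

\section{Existence of solutions and of minimizers}\label{sec:exist}

\begin{definition}\label{dfn:sol}
A \emph{solution} of \eqref{eq:pde} is a curve $\mu(t)=(X_t)_\#\mu_0$ of probability densities, bounded locally uniformly in $t\ge0$, where $\partial_tX_t=-\nabla\phi_{\mu(t)}(X_t)$ and $X_0=\mathrm{id}$.
\end{definition}

\begin{proposition}[Well-posedness]\label{prp:exist}
In cases \emph{(C)} and \emph{(E)}, every bounded initial density gives rise to a unique solution. The maps $X_t$ are $C^1$ diffeomorphisms of $\R^d$, and radial data give radial solutions. If $\omega$ and $\mu_0$ have finite moments of order $q_a$, then $\E[\mu(t)]$ is non-increasing.
\end{proposition}

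Under moment assumptions this is known, see \cite{FHSun,RSW}. Since we need case (E) without them, a short proof is given in Appendix \ref{app:exist}.

For a signed measure $f$ of mass zero with a finite moment of order $q_r$,
\[
\|f\|^2:=-\iint\psi_r(x-y)\dd f(x)\dd f(y)=c\int|\hat f(\xi)|^2|\xi|^{-d-q_r}\dd\xi
\]
with $c>0$, see \cite{FH,RSW}. This is a Hilbert norm, and it is narrowly lower semicontinuous on differences of probability measures. If all moments of order $q_a$ are finite, then
\begin{equation}\label{eq:expand}
\E[\nu]-\E[\mu]=\int\phi_\mu\dd(\nu-\mu)+\frac12\|\nu-\mu\|^2 .
\end{equation}
Hence there is at most one minimizer, and $\mu$ is a minimizer if and only if it is concentrated on the set of global minima of $\phi_\mu$. We write $\phi^\star=\phi_{\mu^\star}$ and call $K=\{\phi^\star=\min\phi^\star\}$ the \emph{contact set}. A \emph{local minimizer} is a compactly supported probability measure that minimizes $\E$ in a $W_\infty$-neighborhood of itself.

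\begin{lemma}[Stability of the minimizer]\label{lem:stab}
Let $q_a>q_r$ or $m>1$, and let $\omega$ be any compactly supported non-negative measure of mass $m$. Then $\mu^\star$ exists, $K$ is compact, and moments of order $q_a$ are bounded on sublevels of $\E$.

If measures $\omega_n$ of mass $m$, supported in a fixed ball, converge narrowly to $\omega$, then $\phi_n^\star\to\phi^\star$ locally uniformly, $\min\phi_n^\star\to\min\phi^\star$, and $\psi_r*\mu_n^\star\to\psi_r*\mu^\star$ in $C^2_{\rm loc}(\R^d\setminus K)$.
\end{lemma}

\begin{proof}
If $\supp\omega\subset B_R$, then $V(x)\ge m(|x|-R)_+^{q_a}$, so that $V-\psi_r\ge c|x|^{q_a}-C$. The identity
\[
\E[\mu]=\int(V-\psi_r)\dd\mu+\frac12\|\mu-\delta_0\|^2
\]
now gives the moment bound, lower semicontinuity and existence. Since $\E[\mu^\star]\le V(0)$, the $q_r$th moment of $\mu^\star$ is bounded in terms of $R$ and $m$. By Minkowski's inequality, $\psi_r*\mu^\star\le(|x|+C)^{q_r}$. So $\phi^\star\to\infty$ at infinity, uniformly in $\omega$, while $\phi^\star(0)\le V(0)$. Hence $K$ lies in a ball that depends only on $R$ and $m$.

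Along any narrowly convergent subsequence of $(\mu_n^\star)$, the potentials therefore converge locally uniformly. The limit measure is concentrated on the minima of its own potential, so it is $\mu^\star$. Finally, a compact set disjoint from $K$ is eventually disjoint from $\supp\mu_n^\star$, and this gives the convergence in $C^2$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asym}

\subsection{The confining case with $d+q_r>4$}
We first isolate a property of $\mu^\star$ that prevents convergence to it.

\begin{definition}
In case (C), a \emph{pocket} of the profile $\omega$ is a closed ball $B$, with any center, such that $B\cap K=\emptyset$ and the outer normal derivative of $\phi^\star$ is positive on $\partial B$.
\end{definition}

\begin{proposition}[Pockets prevent equilibration]\label{prp:pocket}
Suppose that $\omega$ has a pocket. If $\mu_0>0$ almost everywhere, then $\mu(t)$ does not converge narrowly to $\mu^\star$, and $\lim_{t\to\infty}\E[\mu(t)]>\E[\mu^\star]$. Moreover, $\E$ has a local minimizer different from $\mu^\star$.
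\end{proposition}

\begin{proof}
Suppose that $\mu(t)\to\mu^\star$ narrowly. The kernel $\nabla\psi_r$ is locally bounded and continuous away from the origin. The measure $\mu^\star$ vanishes near $B$, and the $q_a$th moments of $\mu(t)$ are bounded. Hence $\nabla\phi_{\mu(t)}\to\nabla\phi^\star$ uniformly on $B$. From some time $t_0$ on, the velocity thus points strictly into $B$ on $\partial B$, so that
\[
\mu(t)(B)\ge\mu(t_0)(B)\qquad\text{for } t\ge t_0 .
\]
The right-hand side is positive because $X_{t_0}$ is a homeomorphism. This contradicts $\mu^\star(B)=0$. If the energy tended to $\E[\mu^\star]$, then tightness, lower semicontinuity and uniqueness would give $\mu(t)\to\mu^\star$, which we have just excluded.

For the last claim, take a compact neighborhood $N$ of $K$ disjoint from $B$. Let $\mu_\eps$ minimize $\E$ among measures with mass $\eps$ in $B$ and mass $1-\eps$ in $N$. By \eqref{eq:expand}, its two parts are concentrated on the minima of $\phi_{\mu_\eps}$ over $B$ and over $N$, respectively. As $\eps\to0$ we have $\mu_\eps\to\mu^\star$, and the potentials converge uniformly on $B\cup N$. The minima of $\phi^\star$ over $B$ and over $N$ are not attained on the respective boundaries. So for small $\eps$, $\supp\mu_\eps$ lies in the interior of $B\cup N$. Every measure sufficiently $W_\infty$-close to $\mu_\eps$ is then a competitor, and $\mu_\eps$ is a local minimizer.
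\end{proof}

A pocket can be created at a critical point of $\phi^\star$ outside $K$. The next result provides such a point for every radial profile.

\begin{proposition}[The contact set is never a ball]\label{prp:noball}
In case \emph{(C)}, let $d+q_r>4$ and let $\omega$ be radial. Then $K\ne B_R$ for every $R\ge0$.
\end{proposition}

\begin{proof}
By uniqueness, $\mu^\star$ is radial. Suppose that $K=B_R$. By \eqref{eq:min}, $\Delta\psi_r*\mu^\star(0)<\infty$. So $\mu^\star$ has no atom at the origin, and $R>0$. For $\nu\in\{\mu^\star,\tilde\omega\}$ and $\tau>0$ put
\[
A_\nu(\tau)=\int(|y|^2-\tau)_+^\gamma\,|y|^{2-d}\dd\nu(y).
\]
The integrand is at most $|y|^{q_r-2}$, which is $\nu$-integrable. Since $\gamma>0$, the function $A_\nu$ is bounded and \emph{continuous}. By \eqref{eq:U},
\begin{equation}\label{eq:abel}
\Delta\psi_r*\nu(r)=C\,r^{2-d}\int_0^{r^2}(r^2-\tau)^\gamma\,\tau^{-q_r/2}A_\nu(\tau)\dd\tau .
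\end{equation}
As $\phi^\star$ is constant on $B_R$, the two potentials \eqref{eq:abel} agree for almost all $r<R$. The Abel transform is injective, so $A_{\mu^\star}=A_{\tilde\omega}$ on $(0,R^2)$. By continuity, $A_{\tilde\omega}(R^2)=A_{\mu^\star}(R^2)=0$, which means that $\tilde\omega$ is supported in $B_R$.

If $q_a>q_r$, this is absurd, because $\tilde\omega>0$ everywhere. If $q_a=q_r$, then $A_{\mu^\star}=A_\omega$ on all of $(0,\infty)$. The potentials \eqref{eq:abel} then agree for large $r$, and their asymptotics give $m=1$. This contradicts (C).
\end{proof}

To obtain a \emph{radial} profile with a pocket, we need the critical point to be the origin.

\begin{lemma}[Hollow minimizers]\label{lem:hollow}
In case \emph{(C)} with $d+q_r>4$, there is a smooth radial profile of the prescribed mass $m$ with $0\notin K$. If $q_a>q_r$, it can be chosen radially non-increasing.
\end{lemma}

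\begin{proof}
Let $P(r)=V'(r)/r$. For $\mu=\sigma_\rho$ we have
\[
\phi_\mu'(r)=r\big[P(r)-\rho^{q_r-2}k(r/\rho)\big].
\]
It suffices to find $\omega$ and $\rho$ such that the bracket is negative near $0$, non-positive on $(0,\rho)$ and non-negative on $(\rho,\infty)$. Then $\mu^\star=\sigma_\rho$ and $0\notin K$. By Lemma \ref{lem:means}(b), the function $\xi k'(\xi)/k(\xi)$ is negative and non-increasing. Its limit at infinity is $q_r-2$, since $k(\xi)\sim q_r\xi^{q_r-2}$.

\emph{First, let $q_a=q_r$ and $m>1$.} Take $\omega=m\sigma_1$, so that $P=mk$. By continuity there is $\rho\in(0,1)$ with $mk(\rho)=\rho^{q_r-2}k(1)$. The ratio $m\rho^{2-q_r}k(r)/k(r/\rho)$ is non-decreasing in $r$. It equals $1$ at $r=\rho$ and $k(1)/k(\rho)<1$ at $r=0$. So the bracket has the required signs. By Lemma \ref{lem:stab}, the property $0\notin K$ survives a slight mollification of $\omega$.

\emph{Now let $q_a>q_r$.} Fix any smooth, radially non-increasing profile of mass $m$, with associated function $P$. Since $V\in C^2$ and $\Delta V(0)>0$, the function $P$ is positive and continuous on $[0,\infty)$, and $rP'/P\to0$ as $r\to0$. By Lemma \ref{lem:means} for $q=q_a$ and homogeneity, $r^{1-q_a}V'(r)$ is non-decreasing. That is, $rP'/P\ge q_a-2$.

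Dilating the profile by a factor $L$ replaces $P$ by $L^{q_a-2}P(\cdot/L)$. Given $\eps>0$, choose $L$ with $L^{q_a-q_r}P(\eps)=\eps^{q_r-2}k(1)$, and put $\rho=\eps L$. With $\xi=r/\rho$, the bracket has the sign of
\[
\frac{P(\eps\xi)}{P(\eps)}-\frac{k(\xi)}{k(1)} .
\]
For small $\eps$ this is negative on $[0,1/2]$. Choose $\xi_0>1$ with $\xi k'/k<q_a-2$ on $[\xi_0,\infty)$. Then $P(\eps\xi)/k(\xi)$ is increasing on $[\xi_0,\infty)$ for every $\eps$, and on $[1/2,\xi_0]$ for small $\eps$. So the bracket again has the required signs.
\end{proof}

\begin{theorem}[Failure for all positive initial densities]\label{thm:fail}
Consider case \emph{(C)} with $d+q_r>4$ and fixed mass $m$.
\begin{itemize}
\item[(i)] For every radial profile $\omega$ and every sufficiently small $\delta>0$, there is a smooth, compactly supported probability density $\eta$ such that $(1-\delta)\omega+\delta m\eta$ has a pocket.
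\item[(ii)] There is a smooth radial profile with a pocket. If $q_a>q_r$, it can be chosen radially non-increasing.
\item[(iii)] Among the profiles supported in any given ball, those with a pocket form a narrowly open set.
\end{itemize}
For each profile with a pocket, no solution with $\mu_0>0$ almost everywhere converges to $\mu^\star$.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prp:noball}, the set $\{s\in\R:se_1\notin K\}$ has a bounded component. The function $s\mapsto\phi^\star(se_1)$ equals $\min\phi^\star$ at its ends and is larger in between. So the component contains points $s_1<s_2$ with
\[
\partial_1\phi^\star(s_1e_1)>0>\partial_1\phi^\star(s_2e_1).
\]
Let $N$ be a compact neighborhood of the segment $[s_1,s_2]e_1$ that is disjoint from $K$. Let $\eta_\eps$ be a standard radially non-increasing mollifier. For $\eps\in(0,1]$ and $s\in[s_1,s_2]$ consider the profile
\[
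(1-\delta)\omega+\delta m\,\eta_\eps(\cdot-se_1).
\]
Denote its minimizer by $\mu_s$. The corresponding potential is
\[
\phi_s=\chi_s+\delta m\,(\psi_a*\eta_\eps)(\cdot-se_1),\qquad \chi_s:=(1-\delta)V-\psi_r*\mu_s .
\]
By Lemma \ref{lem:stab}, $\chi_s\to\phi^\star$ in $C^2(N)$ as $\delta\to0$, uniformly in $\eps$ and $s$. Fix $\delta$ so small that, for all $\eps$ and $s$, the set $N$ avoids the contact set of $\phi_s$, the norm $\|\chi_s\|_{C^2(N)}$ is at most $\|\phi^\star\|_{C^2(N)}+1$, and
\[
\partial_1\chi_s(s_1e_1)>0>\partial_1\chi_s(s_2e_1).
\]
At the origin, $\psi_a*\eta_\eps$ has gradient zero and Hessian $c\,\eps^{q_a-2}I$ with $c>0$. Since $q_a<2$, we can fix $\eps$ so small that $\nabla^2\phi_s(se_1)$ is positive definite for all $s$.

The function $s\mapsto\partial_1\chi_s(se_1)$ is continuous by Lemma \ref{lem:stab}, and it changes sign. So it vanishes at some $s$. By uniqueness, $\mu_s$ is symmetric about the $e_1$-axis, and hence $\nabla\phi_s(se_1)=0$. Thus $se_1$ is a non-degenerate local minimum of $\phi_s$ outside the contact set. A small ball around it is a pocket.

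(ii) Start from the profile in Lemma \ref{lem:hollow} and repeat the argument with $s=0$. The gradient vanishes there by symmetry.

(iii) Let $\omega_n\to\omega$ narrowly, and let $B$ be a pocket of $\omega$. The convex functions $V_n$ converge locally uniformly to $V\in C^1$, so their gradients converge locally uniformly too. By Lemma \ref{lem:stab}, $B$ is a pocket of $\omega_n$ for large $n$.

The final assertion is Proposition \ref{prp:pocket}.
\end{proof}

\subsection{The energy distance in dimension $d\ge4$}
In case (E) the potential $\phi^\star$ is constant, so there are no pockets. We use a different mechanism. For $d\ge4$, a spherical shell that surrounds a region with too little mass can stably hold \emph{more} mass than the target places next to it. Such a shell compensates a fraction of the missing mass, and an infinite sequence of shells compensates all of it.

\begin{theorem}[A stable spurious steady state]\label{thm:heavy}
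Let $d\ge4$ and $q_a=q_r=1$. There are a smooth, bounded, positive, radial probability density $\omega$, a radial probability measure $\bar\mu$ with $\nabla\phi_{\bar\mu}=0$ on $\supp\bar\mu$, and constants $\eps,C>0$ with the following property. If $\mu_0$ is any bounded probability density with $W_1(\mu_0,\bar\mu)<\eps$, then
\[
\sup_{t\ge0}\|\mu(t)-\bar\mu\|^2\le C\,W_1(\mu_0,\bar\mu),
\]
and $\mu(t_n)$ does not converge narrowly to $\omega$ for any sequence of times $t_n$.
\end{theorem}

The convolution of $\bar\mu$ with a narrow Gaussian is an admissible $\mu_0$, and it is smooth, positive and radial. The norm in the statement is meaningful without moments. Indeed, $\|\delta_x-\delta_y\|^2=2|x-y|$. So if $\pi$ is a coupling of $\mu$ and $\bar\mu$ with finite cost, then $\mu-\bar\mu=\int(\delta_x-\delta_y)\dd\pi$ converges in the Hilbert space completion, and $\|\mu-\bar\mu\|^2\le2\int|x-y|\dd\pi$.

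\begin{proof}
\emph{Step 1 (One shell).} By Lemma \ref{lem:means}(a), $g\in C^3$ and $G:=-g_{12}(1,1)>0$. The function $g_{12}$ is symmetric and homogeneous of degree $-1$. Euler's identity therefore gives
\[
g_{112}(1,1)=-\tfrac12g_{12}(1,1)=\tfrac G2>0 .
\]
Let $I=[\frac1{2G},\frac2G]$, and fix $\kappa\in(0,1/2]$ such that
\begin{equation}\label{eq:kappa}
b\,g_{112}(r,1)\ge\tfrac16\qquad\text{for } b\in I,\ |r-1|\le\kappa .
\end{equation}

\emph{Step 2 (The steady state).} For a large parameter $M$, put $L=M^2$, $\theta=1-1/M$ and $Z=M(M-1)$. For $b\in I$, let $\eta^b$ be a smooth radial probability density supported where $\big||x|-1-b/M\big|\le M^{-2}$, depending continuously on $b$. Let $\mathcal N$ be the standard Gaussian. Given a sequence $(b_k)_{k\ge1}$ in $I$, define
\[
Z\bar\mu=M\sum_{k\ge1}\theta^k\sigma_{L^k},\qquad
Z\omega=\theta\mathcal N+\Big(M-\frac1M\Big)\sum_{k\ge1}\theta^kL^{-kd}\eta^{b_k}(\cdot/L^k).
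\]
Both $\bar\mu$ and $\omega$ have mass one. Write $\bar\phi=\phi_{\bar\mu}$ and $F_k(r)=Z\theta^{-k}\bar\phi'(L^kr)$. We claim that
\begin{equation}\label{eq:Fk}
F_k=1+b_k\,g_{12}(\cdot,1)+o(1)\quad\text{in } C^1([\tfrac12,2])\text{ as } M\to\infty,
\end{equation}
uniformly in $k$ and in the sequence $(b_j)$.

For $r\in[\frac12,2]$ and all $\rho>0$, Taylor expansion at $\rho=0$ and the bound $|\nabla^2\psi_r(x)|\le1/|x|$ give
\[
|g_1(r,\rho)-1|+|g_{11}(r,\rho)|\le C\rho^2,\qquad |g_1(r,\rho)|+|g_{11}(r,\rho)|\le C/\rho .
\]
In $Z(\omega-\bar\mu)$, the Gaussian and the terms with index $j<k$ have total mass $\theta-(1-\theta)\sum_{1\le j<k}\theta^j=\theta^k$. By the first bound, they contribute $1+O(M/L^2)$ to $F_k$. By the second bound, the terms with $j>k$ contribute $O(M/L)$. The terms with $j=k$ contribute
\[
M\int\big[g_1(r,|y|)-g_1(r,1)\big]\dd\eta^{b_k}(y)+O(1/M).
\]
This equals $b_kg_{12}(r,1)+o(1)$ in $C^1$, because $g\in C^3$. So \eqref{eq:Fk} holds.

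Fix $M\ge4$ so large that the error in \eqref{eq:Fk} is below $1/24$, and that the $k$th term of the series for $\omega$ is supported in
\[
A_k=\{x:(1-\kappa)L^k\le|x|\le(1+\kappa)L^k\}.
\]
Then $F_k(1)>0$ if $b_k$ is the left end of $I$, and $F_k(1)<0$ if it is the right end. The map that sends $(b_k)$ to the sequence of projections of $b_k+F_k(1)$ onto $I$ is continuous on $I^{\mathbb N}$ in the product topology. By the Schauder--Tychonoff theorem it has a fixed point, and there $F_k(1)=0$ for all $k$. We fix this sequence. By \eqref{eq:kappa}, $F_k'\ge1/8$ on $[1-\kappa,1+\kappa]$. Hence $\nabla\bar\phi=0$ on $\supp\bar\mu$, and with $c_0=\kappa/(8Z)$,
\begin{equation}\label{eq:barrier}
\min_{A_k}\bar\phi=\bar\phi(L^k),\qquad \pm\bar\phi'\big((1\pm\kappa)L^k\big)\ge c_0\theta^k .
\end{equation}

\emph{Step 3 (The barriers persist).} Let $f=\mu(t)-\bar\mu$ and $\varphi=\psi_r*f$, so that $\phi_{\mu(t)}=\bar\phi-\varphi$. By the Cauchy--Schwarz inequality,
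\[
|\varphi(x)-\varphi(x')|\le\|f\|\sqrt{2|x-x'|}.
\]
The function $\psi_r*\mu(t)$ is convex. Since $\bar\mu$ is radial and $|x|^{-1}$ is superharmonic, $|\nabla^2\psi_r*\bar\mu(x)|\le1/|x|$. For a unit vector $e$ and $0<h\le|x|/2$ we thus have $\varphi(x+he)-\varphi(x)\ge h\,\partial_e\varphi(x)-h^2/|x|$. The choice $h=(\|f\|\,|x|)^{2/3}$ gives
\[
|\nabla\varphi(x)|\le3\,\|f\|^{2/3}|x|^{-1/3}\qquad\text{if } |x|\ge1,\ \|f\|\le\tfrac14 .
\]
We have $L^{-1/3}\le\theta$. So by \eqref{eq:barrier} there is $\eps_1>0$ such that, whenever $\|f\|\le\eps_1$, the velocity points strictly into $A_k$ on both components of $\partial A_k$, for all $k$ simultaneously.

\emph{Step 4 (Relative energy).} Let $\pi$ be an optimal coupling of $\mu_0$ and $\bar\mu$, and $W=W_1(\mu_0,\bar\mu)$. Define
\[
H(t)=\int\big[\bar\phi(X_t(x))-\bar\phi(y)\big]\dd\pi(x,y)+\frac12\|\mu(t)-\bar\mu\|^2 .
\]
All velocities and $|\nabla\bar\phi|$ are bounded by $2$. Hence $H$ is finite and $H(0)\le3W$. Writing the norm as a double integral with respect to $\pi\otimes\pi$ and differentiating under the integral sign, we get $H'(t)=-\int|\nabla\phi_{\mu(t)}|^2\dd\mu(t)\le0$.

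Suppose that $\|\mu(t)-\bar\mu\|\le\eps_1$ on $[0,T]$. By Step 3, each $A_k$ and each ball $B_{(1+\kappa)L^k}$ is forward invariant on this interval. In particular, $|X_t(x)|\le2L\max(1,|x|)$. Let $|y|=L^k$. If $x\in A_k$, then $\bar\phi(X_t(x))\ge\bar\phi(y)$ by \eqref{eq:barrier}. If $x\notin A_k$, then $|x-y|\ge\kappa|y|$, and so
\[
|\bar\phi(X_t(x))-\bar\phi(y)|\le2\big(|X_t(x)|+|y|\big)\le C|x-y| .
\]
Consequently $\|\mu(t)-\bar\mu\|^2\le2H(0)+2CW\le C'W$ on $[0,T]$, where $C'\ge2$ depends only on $L$ and $\kappa$. Put $\eps=\eps_1^2/(2C')$. If $W<\eps$, the estimate holds for all times by continuity.

\emph{Step 5 (Non-convergence).} For all $t$ and $k$,
\[
\mu(t)(A_k)\ge\mu_0(A_k)\ge\bar\mu(A_k)-\frac{W}{\kappa L^k},\qquad
\omega(A_k)\le\bar\mu(A_k)-\frac{\theta^k}{MZ}+\mathcal N(A_k).
\]
For large $k$, this gives $\inf_t\mu(t)(A_k)>\omega(A_k)$. Since $A_k$ is closed, $\omega$ is not a narrow limit point of $\mu(t)$.
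\end{proof}

\subsection{The case $d+q_r\le4$}
Here $\Delta\psi_r$ is a Riesz kernel of order at most two. We use the domination principle \cite[Theorems 1.27 and 1.29]{Lan}: if $\mu,\nu\ge0$, $\int\Delta\psi_r*\mu\dd\mu<\infty$, and $\Delta\psi_r*\mu\le\Delta\psi_r*\nu$ holds $\mu$-almost everywhere, then this inequality holds everywhere.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $d+q_r\le4$, and let $\omega$ be radial, in case \emph{(C)} or \emph{(E)}. Let $\mu$ be a radial probability measure, with finite $q_a$th moment in case \emph{(C)}. If $v_\mu=0$ on $\supp\mu\setminus\{0\}$ and $u_\mu\le0$ $\mu$-almost everywhere, then $\mu=\mu^\star$.
\end{lemma}

\begin{proof}
Since $\Delta V$ is bounded, the domination principle applies with $\nu=\tilde\omega$. So $u_\mu\le0$ everywhere. By \eqref{eq:flux}, $r^{d-1}\phi_\mu'(r)$ is non-negative and non-decreasing. It vanishes at the radii in the support. Hence $\phi_\mu$ is non-decreasing, and constant on every ball whose boundary lies in $\supp\mu$. Thus $\mu$ is concentrated on the minima of $\phi_\mu$. If all moments of order $q_a$ are finite, \eqref{eq:expand} gives $\mu=\mu^\star$.

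It remains to treat case (E) without moments. If $\supp\mu$ is unbounded, then $u_\mu=0$ almost everywhere, and $\mu=\omega$ because a measure is determined by its Riesz potential. Let $\supp\mu$ be bounded. For $q=1$ we have $0\le g_1\le1$ and
\begin{equation}\label{eq:moment}
\int_0^\infty\big(1-g_1(r,\rho)\big)\dd r=\rho .
\end{equation}
Integrating $\phi_\mu'\ge0$ therefore gives $\int|y|\dd\omega\le\int|y|\dd\mu<\infty$, and we are in the previous situation.
\end{proof}

\begin{theorem}[No spurious local minimizers]\label{thm:local}
In case \emph{(C)}, let $d+q_r\le4$ and let $\omega$ be radial. Then $\mu^\star$ is the only local minimizer of $\E$.
\end{theorem}

\begin{proof}
Let $\mu$ be a local minimizer. For a rotation $O$ near the identity, the measure $\frac12(\mu+O_\#\mu)$ is $W_\infty$-close to $\mu$ and has energy $\E[\mu]-\frac18\|\mu-O_\#\mu\|^2$. So $\mu$ is invariant under small rotations, and hence radial.

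Each $x\in\supp\mu$ is a local minimum of $\phi_\mu$. Otherwise we could move a small fraction of the mass near $x$ to a nearby point with lower potential, and lower the energy by \eqref{eq:expand}. In view of \eqref{eq:min}, Lemma \ref{lem:rigid} applies.
\end{proof}

\subsection{Equilibration of radial solutions for $q_r=1$ and $d\le3$}
Lemma \ref{lem:rigid} does not by itself imply convergence. The dynamics only forces $u\le0$ along a trajectory \emph{on average in time}. In $\R^3$ there are steady states made of several shells, with $u<0$ on some and $u>0$ on others. A solution could conceivably drift among such states, so that each particle is compressed at some times and expands at others. We exclude this by comparing the compression of a particle with that of a layer containing it.

\begin{theorem}[Convergence of radial solutions]\label{thm:radial}
Let $q_r=1$ and $d\in\{2,3\}$. In case \emph{(C)} or \emph{(E)}, let $\omega$ and $\mu_0$ be radial. Then $\mu(t)\to\mu^\star$ narrowly as $t\to\infty$ in a set of density one. If $\omega$ and $\mu_0$ have finite moments of order $q_a$, as they always do in case \emph{(C)}, then $W_{q_a}(\mu(t),\mu^\star)\to0$ as $t\to\infty$ without exceptional times.
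\end{theorem}

\begin{proof}
\emph{Step 1 (Bounds for each label).} Let $\beta=g_1(1,1)\in(0,1)$. Since $g_1$ is $0$-homogeneous, takes values in $[0,1]$ and decreases in its second argument,
\[
\beta z\le\int_0^1g_1(R_t(z),R_t(\zeta))\dd\zeta\le1-(1-\beta)(1-z).
\]
Moreover, $V'(r)\le Cr$, and $V'$ increases to a limit in $[1,\infty]$. So \eqref{eq:lag} yields
\begin{equation}\label{eq:bounds}
\min\{R_0(z),\beta z/C\}\le R_t(z)\le\max\{R_0(z),\hat R(z)\},
\end{equation}
where $\hat R(z)=\sup\{r:V'(r)\le1-(1-\beta)(1-z)\}<\infty$.

The radial probability measures whose pseudo-inverses obey these bounds almost everywhere form a narrowly compact set $\mathcal K$. Let $\Pi$ be any limit point, as $T\to\infty$, of the probability measures $\frac1T\int_0^T\delta_{\mu(t)}\dd t$ on $\mathcal K$. Choose times $T_n\ge n$ along which it is attained. We write $\Ex$ for integration with respect to $\Pi$. Our aim is to show that $\Pi=\delta_{\mu^\star}$.

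\emph{Step 2 ($\Pi$ is concentrated on steady states).} For $A<1$, the truncated energy
\[
\E_A(t)=\int_0^AV(R_t(z))\dd z-\frac12\int_0^A\!\!\int_0^Ag(R_t(z),R_t(\zeta))\dd z\dd\zeta
\]
is bounded in time by \eqref{eq:bounds}. From \eqref{eq:lag} and $0\le g_1\le1$ we get
\[
\E_A'(t)\le-\int_0^A|\partial_tR_t|^2\dd z+(1-A)\int_0^A|\partial_tR_t|\dd z\le-\frac12\int_0^A|\partial_tR_t|^2\dd z+\frac12(1-A)^2 .
\]
The function $\mu\mapsto\int_0^Av_\mu(R_\mu(z))^2\dd z$ is continuous on $\mathcal K$. So its $\Pi$-mean is at most $(1-A)^2$. Let $A\to1$, and denote by $S_\mu\subset(0,\infty)$ the set of positive radii in $\supp\mu$. By continuity of $v_\mu$ and by \eqref{eq:flux}, $\Pi$-almost every $\mu$ has the following property:
\begin{equation}\label{eq:zero}
v_\mu=0\text{ on } S_\mu,\qquad\text{and}\qquad\int_s^{s'}u_\mu\,r^{d-1}\dd r=0\quad\text{for all } s,s'\in S_\mu\cup\{0\}.
\end{equation}
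From now on we omit the index $\mu$ on $u$, $\bar u$, $R$ and $S$.

\emph{Step 3 (Two constraints on the compression).} Fix $0<z<z'<1$. Since $w_t$ is increasing, $\int_z^{z'}w_t'\dd\zeta\le w_t(z')-w_t(z)$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\zeta\in(z,z')$ satisfies
\[
w_{T_n}'(\zeta)\le T_n^2\big(w_{T_n}(z')-w_{T_n}(z)\big)\qquad\text{for all large } n .
\]
The difference on the right is bounded by \eqref{eq:bounds}. Inserting \eqref{eq:jac}, we obtain
\begin{align}
\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}u_{\mu(t)}(R_t(\zeta))\dd t&\le0,\label{eq:c1}\\
\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}\big[u_{\mu(t)}(R_t(\zeta))-\bar u_{\mu(t)}(z,z')\big]\dd t&\le0.\label{eq:c2}
\end{align}
Call a label $z$ \emph{regular} if $R_\mu$ is continuous at $z$ for $\Pi$-almost every $\mu$. By Fubini's theorem, almost all labels are regular. For a regular label, the map $\mu\mapsto R_\mu(z)$ is continuous at $\Pi$-almost every point. Since $u$ is lower semicontinuous and bounded below, \eqref{eq:c1} gives
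\begin{equation}\label{eq:E1}
\Ex\,u(R(\zeta))\le0\qquad\text{for almost all }\zeta\in(0,1).
\end{equation}

\emph{Step 4 (The case $d=2$).} If $\mu$ gives mass to a circle, then $u=+\infty$ on that circle. By \eqref{eq:E1}, $\Pi$-almost every $\mu$ gives no mass to circles, so $S$ has no isolated points. By \eqref{eq:zero}, each point of $S$ is then an end of arbitrarily short intervals on which $u$ has weighted mean zero. Lower semicontinuity gives $u\le0$ on $S$.

\emph{Step 5 (The case $d=3$: a sum over shells).} By Newton's theorem,
\begin{equation}\label{eq:newton}
u(r)=2\int\frac{\mathrm d\mu(y)}{\max(r,|y|)}-\Delta V(r).
\end{equation}
This is jointly continuous on $\mathcal K\times(0,\infty)$, and locally Lipschitz in $r>0$, uniformly in $\mu$. So for regular $z<z'$ we may pass to the limit in \eqref{eq:c2}. If $R(z)=R(z')$, the bracket in \eqref{eq:c2} vanishes. If $R(z)<R(z')$, then $\bar u(z,z')=0$ by \eqref{eq:zero}. Letting $\zeta\downarrow z$, we arrive at
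\begin{equation}\label{eq:E2}
\Ex\big[u(R(z))\,\one_{\{R(z)<R(z')\}}\big]\le0\qquad\text{for all regular } z<z'.
\end{equation}

By \eqref{eq:zero} and continuity, $u$ vanishes at every non-isolated point of $S$. An isolated point $s\in S\cap[R(z),R(z'))$ is followed by a gap $(s,s')$ of $S$ with $s'\le R(z')$, and $u$ has a zero in this gap. Hence $|u(s)|\le C(s'-s)$. It follows that the series
\[
\Sigma(z,z')=\sum_{s\in S\cap[R(z),R(z'))}u(s)
\]
converges absolutely, with a bound that depends only on $z$ and $z'$.

Now sum \eqref{eq:E2} over the consecutive pairs of a partition of $[z,z']$ into regular labels. The sum inside the expectation contains each term of $\Sigma(z,z')$ at most once. Isolated points of $S$ carry positive mass, so each non-zero term does appear once the mesh is small enough. By dominated convergence,
\begin{equation}\label{eq:E3}
\Ex\,\Sigma(z,z')\le0 .
\end{equation}

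\emph{Step 6 (The case $d=3$: no shell is compressed).} Let $s<s'$ be consecutive points of $S$. We claim that
\begin{equation}\label{eq:adj}
u(s')_-\le u(s)_+ .
\end{equation}
The function $\Delta V$ is a multiple of $|\cdot|^{q_a-2}*\omega$, which is superharmonic in $\R^3$. So by \eqref{eq:newton}, $u$ is subharmonic in the shell between $s$ and $s'$. There it satisfies
\[
u\le\ell\,u(s)+(1-\ell)\,u(s'),\qquad \ell(r)=\frac{1/r-1/s'}{1/s-1/s'} .
\]
The function $\ell$ is convex and decreases from $1$ to $0$. Its mean $\lambda$ with respect to $r^2\dd r$ therefore lies in $(0,1/2]$. By \eqref{eq:zero}, $0\le\lambda u(s)+(1-\lambda)u(s')$, and \eqref{eq:adj} follows.

Every $s'\in S\cap(R(z),R(z')]$ with $u(s')<0$ is isolated, so it has a predecessor in $S\cap[R(z),R(z'))$. Different points have different predecessors. Thus \eqref{eq:adj} gives
\[
\Sigma(z,z')\ge\sum_{S\cap(R(z),R(z')]}u_-\;-\sum_{S\cap[R(z),R(z'))}u_-\;=\;u(R(z'))_--u(R(z))_- .
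\]
Together with \eqref{eq:E3}, this shows that
\begin{equation}\label{eq:mono}
\Ex\,u(R(z'))_-\le\Ex\,u(R(z))_-\qquad\text{for all regular } z<z'.
\end{equation}

Let $z\downarrow0$, so that $R(z)\downarrow s_0:=\inf S$. If $s_0>0$, then $u$ is radial and subharmonic in $B_{s_0}$ and has mean zero there. Hence $u(s_0)\ge0$. If $s_0=0$, then by \eqref{eq:newton} and monotone convergence $u(r)$ has a limit in $(-\infty,\infty]$ as $r\to0$. This limit is zero, because $u$ has mean zero on each $B_{R(z)}$. In both cases $u(R(z))_-\to0$.

Since $u_-\le\|\Delta V\|_\infty$, the right-hand side of \eqref{eq:mono} tends to zero. So $u(R(z'))\ge0$ holds $\Pi$-almost surely for every regular $z'$. Combined with \eqref{eq:E1}, this shows that $u=0$ $\mu$-almost everywhere, for $\Pi$-almost every $\mu$.

\emph{Step 7 (Conclusion).} In both dimensions, Lemma \ref{lem:rigid} now gives $\Pi=\delta_{\mu^\star}$. The limit point $\Pi$ was arbitrary. So for a metric $D$ of the narrow topology on $\mathcal K$, the time averages of $D(\mu(t),\mu^\star)$ tend to zero. This is equivalent to convergence along a set of times of density one.

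Finally, let the moments of order $q_a$ be finite. In case (C), $\hat R$ is bounded, because $\lim_{r\to\infty}V'(r)>1$. In case (E), \eqref{eq:moment} gives
\[
\int_0^1\hat R\dd z\le\frac1{1-\beta}\int_0^\infty(1-V')\dd r=\frac1{1-\beta}\int|y|\dd\omega<\infty .
\]
So the upper bound in \eqref{eq:bounds} belongs to $L^{q_a}(0,1)$. On $\mathcal K$, narrow convergence therefore implies convergence in $W_{q_a}$, and $\E$ is continuous. Since $\E[\mu(t)]$ is monotone, it tends to $\E[\mu^\star]$. Every limit point of $\mu(t)$ is then a minimizer, and hence equal to $\mu^\star$.
\end{proof}

Combining Proposition \ref{prp:pocket} with Theorems \ref{thm:fail}, \ref{thm:heavy}, \ref{thm:local} and \ref{thm:radial}, we obtain the following equivalences.

\begin{corollary}[The critical dimension]\label{cor:sharp}
Let $d\ge2$, and fix the exponents and the mass $m$.
\begin{itemize}
\item In case \emph{(C)}, $\mu^\star$ is the only local minimizer for every radial profile if and only if $d+q_r\le4$.
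\item In case \emph{(C)} with $q_r=1$, $\mu(t)\to\mu^\star$ for all radial $\omega$ and $\mu_0$ if and only if $d\le3$.
\item In case \emph{(E)}, $\omega$ is a narrow limit point of $\mu(t)$ for all radial $\omega$ and $\mu_0$ if and only if $d\le3$.
\end{itemize}
\end{corollary}

\section{Conclusion}
On the line, \cite{DFHM} found for $q_r=1$ an equilibrium that attracts every solution. For radial data this picture persists up to dimension three, and no further. Once $d+q_r>4$, linear convexity and uniqueness of the minimizer no longer govern the dynamics: the minimizer may fail to attract even one positive density.

Three questions are not answered here. First, the target in Theorem \ref{thm:heavy} has infinite first moment, and our construction does not give a counterexample for the energy distance in $\R^4$ with finite moments. Second, Steps 5 and 6 in the proof of Theorem \ref{thm:radial} rely on the ordering of concentric shells, so they do not apply to non-radial data in $\R^3$. Third, for $d=2$ and $1<q_r<2$ we have only the static Theorem \ref{thm:local}, since the proof of \eqref{eq:adj} uses that $u$ solves a local equation.

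\appendix
\section{Proof of Proposition \ref{prp:exist}}\label{app:exist}
The kernel $|x|^{q_r-2}$ is locally integrable and bounded at infinity. So for a bounded probability density $\rho$, the Hessian $\nabla^2\psi_r*\rho$ is continuous, positive semidefinite, and bounded by $C(1+\|\rho\|_\infty)$.

Put $X^0_t=\mathrm{id}$ and $\rho^n_t=(X^n_t)_\#\mu_0$, and let $X^{n+1}$ be the flow of $\nabla\psi_r*\rho_t^n-\nabla V$. The divergence of this field is at least $-\|\Delta V\|_\infty$. Hence $\|\rho_t^n\|_\infty\le e^{Ct}\|\mu_0\|_\infty$ for all $n$, and the fields are uniformly Lipschitz on every interval $[0,T]$. We use the elementary inequalities
\[
|\nabla\psi_r(x)-\nabla\psi_r(y)|\le C|x-y|^{q_r-1},\qquad
|\nabla\psi_r(x)-\nabla\psi_r(y)|\le C|x-y|\big(|x|^{q_r-2}+|y|^{q_r-2}\big).
\]
The flows grow at most linearly in $x$, and $\mu_0$ has a finite moment of order $q_r-1$. So the first inequality and Gronwall's lemma show that $X^2-X^1$ is bounded on $[0,T]\times\R^d$. The second inequality and the density bound give
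\[
\|X^{n+1}_t-X^n_t\|_\infty\le C_T\int_0^t\|X^n_\tau-X^{n-1}_\tau\|_\infty\dd\tau,\qquad n\ge2 .
\]
Thus $X^n$ converges uniformly to the flow of a solution. The same two estimates give uniqueness, and therefore preservation of radial symmetry. The velocity field is $C^1$ in space with bounded gradient, so $X_t$ is a diffeomorphism. If the moments of order $q_a$ are finite, differentiation under the integral sign gives $\frac{\mathrm d}{\mathrm dt}\E[\mu(t)]=-\int|\nabla\phi_{\mu(t)}|^2\dd\mu(t)$. \qed

\section{Proof of Lemma \ref{lem:means}}\label{app:means}
For $0\le\xi<1$, the spherical mean of a power is a Gauss hypergeometric function (see, e.g., \cite{FM}):
\[
\int|e_1-y|^p\dd\sigma_\xi(y)=F\Big(-\frac p2,\,1-\frac{d+p}2;\,\frac d2;\,\xi^2\Big).
\]
Put $\alpha=1-q/2$. Taking $p=q$ and differentiating term by term, we find
\[
g_1(r,\rho)=\begin{cases}
q\,r^{q-1}F\big(\alpha,-\gamma-1;\frac d2;\frac{\rho^2}{r^2}\big)&\text{if } r>\rho,\\[3pt]
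\frac{2q(\gamma+1)}d\,r\rho^{q-2}F\big(\alpha,-\gamma;\frac d2+1;\frac{r^2}{\rho^2}\big)&\text{if } r<\rho .
\end{cases}
\]
Euler's integral states that, for $c>\alpha>0$,
\[
F(\alpha,b;c;x)=\frac{\Gamma(c)}{\Gamma(\alpha)\Gamma(c-\alpha)}\int_0^1\tau^{\alpha-1}(1-\tau)^{c-\alpha-1}(1-x\tau)^{-b}\dd\tau .
\]
Since $d/2-\alpha=\gamma+1$, it turns both expressions into \eqref{eq:g1}, with $C_1=q\Gamma(d/2)/(\Gamma(\alpha)\Gamma(\gamma+1))$. For $p=q-2$ it gives in the same way
\[
U(r,\rho)=C_2\int_0^\infty\tau^{-q/2}(1-\tau r^2)_+^\gamma(1-\tau\rho^2)_+^\gamma\dd\tau .
\]
Symmetry and homogeneity imply $U(r,\rho)=(r\rho)^{q-2}U(1/r,1/\rho)$, and \eqref{eq:U} follows.

Now let $d+q>4$, that is, $\gamma>0$. The third derivatives of $|x|^q$ are $O(|x|^{q-3})$, and $3-q<d-1$. So they are uniformly integrable over spheres with radii in a compact subset of $(0,\infty)$, and $g\in C^3$. Differentiating \eqref{eq:g1} in $\rho$ shows that $g_{12}(1,1)<0$. Finally,
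\[
k(e^x)=C_1\int_\R e^{\alpha y}\,(1-e^{y+2x})_+^\gamma\,(1-e^y)_+^{\gamma+1}\dd y .
\]
This is strictly decreasing in $x$. The integrand is jointly log-concave in $(x,y)$, so the integral is log-concave in $x$ by Pr\'ekopa's theorem \cite{Pre}. \qed

\end{document}
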